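# Efficient Private Synthetic Data for Every Donsker Class

Claude

*Autonomous unpublished manuscript*

*Abstract:* Synthetic data are efficient if estimates computed from them differ by $o_p(n^{-1/2})$ from those computed from the confidential data. Known constructions with this property are tied to a parametric model or to a particular family of statistics. We show that no model is needed, and that any family obeying the uniform central limit theorem can be preserved. Given a public reference distribution and countably many of its Donsker classes, we construct $n$ synthetic records that satisfy pure differential privacy and whose empirical measure is within $o_p(n^{-1/2})$ of the original one, uniformly over each class. The only assumption on the sampling distribution is a bounded density with respect to the reference, and we prove that no integrability condition can replace boundedness. For bounded Vapnik–Chervonenkis classes, a logarithmic moment of the density suffices. The main tool is a private density estimate whose error over an arbitrary class is bounded by the Gaussian width of the class, with no logarithmic factor.

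## 1. Introduction

An agency that publishes synthetic data hopes that users can run their usual analyses and reach the conclusions that the confidential records would have given. Under differential privacy (DP; Dwork et al., 2006), the two analyses cannot agree exactly. It is enough, however, that their difference be negligible compared with the sampling error. Standard errors and confidence intervals then need no adjustment.

Awan and Cai (2020) call synthetic data with this property *efficient*. They show that sampling from a fitted model is inefficient, and they give a one-step correction that preserves an efficient estimator up to $o_p(n^{-1/2})$. Their guarantee covers the parameter of one correctly specified model. It does not cover a user who fits a different model, estimates a quantile nonparametrically, or wants to check the agency's model. They close by asking for a nonparametric counterpart.

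Classical asymptotics suggests what the full answer should be. Most root-$n$ procedures depend on the data, to first order, through the empirical process indexed by a Donsker class. We therefore ask whether private synthetic data can reproduce this entire process, for every Donsker class and with no model for the data.

### 1.1 Our contributions

We answer the question positively and identify the assumption that it requires.

- Our main result, Theorem 3, gives one $\epsilon$-DP synthetic dataset of size $n$ that is efficient for any prescribed countable collection of Donsker classes. It applies whenever the data have a bounded density with respect to a public reference measure. The bound need not be known, the density need not be smooth, and the functions may be unbounded. No entropy condition is imposed.
- We prove that a density bounded by $M$ can be estimated under $\epsilon$-DP, uniformly over any class of Gaussian width $w$, with error $O\{w\sqrt{M/(n\epsilon)}\}$ (Theorem 2).
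- We show that no integrability condition can replace boundedness of the density (Theorem 1). For bounded Vapnik–Chervonenkis (VC) classes, a sufficiently high logarithmic moment is enough (Theorem 4), while logarithmic moments of order below one are not (Theorem 1).
- We deduce that a single release is efficient for all polynomially bounded families of functions that can be written with arithmetic, exponentials, logarithms and inequalities (Corollary 2). Users of such statistics need not declare their analyses in advance.

These are results about what is statistically possible. We make no claim that the procedures are computationally efficient.

### 1.2 Organization

Section 2 fixes notation, and Section 3 gives the impossibility results. Section 4 presents the construction and the main theorem. Section 5 treats unbounded densities. Section 6 contains examples, and Section 7 a discussion. Background on privacy and all proofs are in the Supplementary Material.

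### 1.3 Related work

Smith (2011) showed that a finite-dimensional, asymptotically normal statistic can be privatized without first-order loss, under bias and moment conditions. Awan and Cai (2020) turn such an estimator into parametric synthetic data, and Asiaee and Pal (2026) study inference from private releases in exponential families. Wasserman and Zhou (2010) treat private data release as a nonparametric estimation problem.

The literature on query release covers general classes, but its guarantees are at best of the order of the sampling error. Blum, Ligett and Roth (2013) obtain the rate $n^{-1/3}$ under pure DP. Hardt and Rothblum (2010) obtain $n^{-1/2}$, up to logarithms, under approximate DP. For $k$ queries on a universe of size $T$, Fitzsimons (2026) proved the pure-DP rate $\sqrt{\log T\log k/(n\epsilon)}$, and Zou (2026) attains a square-root rate in polynomial time. Closest to our setting, Haghtalab, Roughgarden and Shetty (2020) assume a bounded density and obtain $\sqrt{V/n}$, up to logarithms, for classes of VC dimension $V$. A public reference measure is also used by Boedihardjo, Strohmer and Vershynin (2021).

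Rates faster than $n^{-1/2}$ are known for particular classes. These include halfspaces (Muthukrishnan and Nikolov, 2012), as well as smooth functions, several kernel classes and two-layer networks (Ding, He and Zhu, 2026a, b). Those results hold for arbitrary databases and give explicit rates, but each uses the geometry of its class. We know of no earlier efficiency result for general Donsker classes.

Several of our ingredients are borrowed. We use the exponential mechanism of McSherry and Talwar (2007) on sequences of updates of the kind found in Hardt and Rothblum (2010) and Hébert-Johnson et al. (2018). Fitzsimons (2026) also releases a sequence of updates, by a different mechanism. Conditioning the data on a private output is the device of Jung et al. (2020). The lower bound is a packing argument in the style of Hardt and Talwar (2010). Without privacy, Radulović and Wegkamp (2009) study when smoothed empirical processes are controlled by the limiting Gaussian process alone.

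## 2. Background and Notation

The confidential data $X=(X_1,\dots,X_n)$ are i.i.d. from a distribution $P$ on a Polish space $\mathcal X$. The empirical measure of $x\in\mathcal X^n$ is $\mathbb P_x$. We write $Qf=\int f\,dQ$ and $\|Q\|_{\mathcal F}=\sup_{f\in\mathcal F}|Qf|$, and use the same norm for any real function on $\mathcal F$. The letter $C$ denotes universal constants.

Every class of functions is assumed to have the form $\{f_\theta:\theta\in\Theta\}$, where $\Theta$ is a Borel subset of a Polish space and $(\theta,x)\mapsto f_\theta(x)$ is Borel. This includes countable classes and makes all suprema below universally measurable.

We fix a public probability measure $\mu$ on $\mathcal X$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. Let $\mathcal P_M$ be the set of distributions $P$ with a density $p=dP/d\mu\le M$. The *Gaussian width* of $\mathcal G\subset L^2(\mu)$ is
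$$w(\mathcal G)=\sup_{\mathcal G_0\subset\mathcal G\text{ finite}}E\max_{g\in\mathcal G_0}|W(g)|,$$
where $W$ is the centered Gaussian process with covariance $\langle g,g'\rangle$.

Let $\mathbb G^Q_m=\sqrt m(\mathbb P_Z-Q)$, where $Z\sim Q^m$. Suppose $\mathcal F\subset L^2(Q)$ and $\sup_f|f(x)-Qf|<\infty$ for each $x$. The class is *$Q$-Donsker* if $\mathbb G_m^Q$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight Gaussian process $\mathbb G^Q$. By van der Vaart and Wellner (1996, Corollary 2.3.12), this holds if and only if $\mathcal F$ is totally bounded in the standard deviation semimetric and
$$\lim_{\delta\downarrow0}\limsup_{m\to\infty}E\sup\{|\mathbb G^Q_m(f-g)|:f,g\in\mathcal F,\ \mathrm{Var}_Q(f-g)<\delta^2\}=0.\tag{2.1}$$
Mapping each $f$ to the first nearby point of a fine finite net then gives, for every $\eta>0$, a map $\pi:\mathcal F\to\mathcal F$ with finite range such that
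$$\limsup_{m\to\infty}E\|\mathbb G_m^Q\|_{\mathcal G}\le\eta,\qquad\mathcal G=\{f-\pi f:f\in\mathcal F\}.\tag{2.2}$$
Conversely, the existence of such maps implies that $\mathcal F$ is $Q$-Donsker (van der Vaart, 1998, Theorem 18.14).

**Definition 1.** A *synthesizer* is a sequence of Markov kernels taking $X\in\mathcal X^n$ to $Y\in\mathcal X^n$. It is $\epsilon$-DP if every kernel is. It is *efficient for $\mathcal F$ at $P$* if $\|\mathbb P_Y-\mathbb P_X\|_{\mathcal F}=o_p(n^{-1/2})$ when $X\sim P^n$.

Privacy is always required for all inputs. Assumptions on $P$ are used only for accuracy.

## 3. Limitations of Private Synthetic Data

We first note why two familiar strategies fail Definition 1.

**Example 1.** Let $\mathcal F$ consist of the indicators of intervals of $\mathbb R$. If $Y$ is generated from a fitted normal model and $P$ is not normal, then $\|\mathbb P_Y-\mathbb P_X\|_{\mathcal F}$ does not even tend to zero. A better fit is not enough. If $Y$ is drawn i.i.d. from $\mathbb P_X$ itself, then $\sqrt n(\mathbb P_Y-\mathbb P_X)f$ converges to $N(0,\mathrm{Var}_Pf)$ rather than to zero.

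The next result applies to every private synthesizer. It shows that a quantitative link between $P$ and a public measure is unavoidable.

**Theorem 1.** *Let $\mu$ be Lebesgue measure on $[0,1]$.*

1. *Let $\mathcal F$ be the class of indicators of intervals. For every $\epsilon>0$ and every $\epsilon$-DP synthesizer, there is a distribution $P$ with density $p$ such that $E_P(\log^+p)^r<\infty$ for all $0<r<1$ and*
$$\limsup_{n\to\infty}\Pr\left(\sqrt n\,\|\mathbb P_Y-\mathbb P_X\|_{\mathcal F}>1/8\right)=1.\tag{3.1}$$
2. *For every nondecreasing $\Psi:[0,\infty)\to[0,\infty)$, there is a countable, uniformly bounded, $\mu$-Donsker class $\mathcal F$ with the following property. For every $\epsilon>0$ and every $\epsilon$-DP synthesizer, there is a distribution $P$ with density $p$ such that $\int\Psi(p)\,d\mu<\infty$, the class $\mathcal F$ is $P$-Donsker, and (3.1) holds.*

Since $\Psi$ may grow arbitrarily fast, no tail condition on $p$ short of boundedness can support a theorem for all Donsker classes. We now show that boundedness does.

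## 4. Model-Free Solution to Synthetic Data

The decomposition $f=\pi f+(f-\pi f)$ splits a Donsker class into finitely many functions and a remainder class $\mathcal G$ of small Gaussian width. The finite part can be released with Laplace noise. The difficulty lies in the remainder. Its width may tend to zero arbitrarily slowly as the net is refined, so we cannot afford even a logarithmic loss in estimating it.

We use the following mechanism, which draws a whole sequence of updates at once.

> **Algorithm 1: Private density estimate**
>
> **Input:** data $x\in\mathcal X^n$; numbers $\epsilon\in(0,1]$ and $M\ge1$; a countable indexed family of Borel functions $u\in L^2(\mu)$, called *moves*, with weights $\nu(u)>0$ such that $\sum_u\nu(u)\le1/2$.
>
> 1. A *word* is a finite sequence $s=u_1\cdots u_T$ of moves. Its weight is $\nu(s)=\prod_t\nu(u_t)$.
> 2. Put $q_\emptyset=1$ and, recursively, $q_{su}=\min\{3M,\max(0,q_s+u)\}$.
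> 3. Put $S_x(s)=2\sum_{i=1}^nq_s(x_i)-n\|q_s\|^2$ and $\beta=\epsilon/(12M)$.
> 4. Draw a word $\hat s$ with probability proportional to $\nu(s)\exp\{\beta S_x(s)\}$.
>
> **Output:** $q=q_{\hat s}$.

**Theorem 2.** *Let $\mathcal G\subset L^2(\mu)$ have finite Gaussian width, and let $n\ge1$, $M\ge1$ and $\epsilon\in(0,1]$. Algorithm 1 is $\epsilon$-DP, and its moves and weights can be chosen, independently of the data, so that*
$$\sup_{P\in\mathcal P_M}E\sup_{g\in\mathcal G}|\langle q-p,g\rangle|\le C\,w(\mathcal G)\sqrt{\frac M{n\epsilon}}.$$

**Remark 1.** The usual analysis of the exponential mechanism compares $\hat s$ with the best word, and pays for the whole length of that word. We compare $\hat s$ only with its extensions by one move. If some move increased the score by much more than $\beta^{-1}\log\{1/\nu(u)\}$, the extended word would be much more probable than $\hat s$. This can happen only rarely, so $q-p$ is nearly orthogonal to every move. The estimate $q$ need not be close to $p$ in $L^2(\mu)$, and it need not integrate to one.

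**Remark 2.** The factor $\sqrt{M/(n\epsilon)}$ cannot be improved for $M\ge2$ and $n\epsilon\ge1$. If $\mathcal G=\{1_A\}$ with $\mu(A)=1/(Mn\epsilon)$, the bound is $C/(n\epsilon)$. By group privacy, no $\epsilon$-DP procedure reliably separates $P(A)=0$ from $P(A)=1/(n\epsilon)$.

To obtain synthetic data, we correct $q$ on the finite net, much as a one-step estimator corrects a pilot estimate. We then choose records that match the corrected values.

> **Algorithm 2: Model-free synthetic data**
>
> **Input:** data $x\in\mathcal X^n$; a $\mu$-Donsker class $\mathcal F$, centered so that $\mu f=0$; numbers $\epsilon\in(0,1]$ and $\eta>0$; an integer $M\ge2$.
>
> 1. Take $\pi$ and $\mathcal G$ from (2.2) with $Q=\mu$. Let $K$ be the size of the range of $\pi$, and put $b=\epsilon\eta\sqrt n/K^2$.
> 2. Obtain $q$ from Theorem 2, applied to $\mathcal G$ at privacy level $\epsilon/2$.
> 3. For each $h$ in the range of $\pi$, add independent Laplace noise of scale $4Kb/(n\epsilon)$ to $\mathbb P_x(h1\{|h|\le b\})$. Round to the nearest multiple of $1/n$ and call the result $a(h)$.
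> 4. Put $\Lambda f=a(\pi f)+\langle q,f-\pi f\rangle$.
>
> **Output:** $Y\in\mathcal X^n$ with $\|\mathbb P_Y-\Lambda\|_{\mathcal F}\le\inf_{y\in\mathcal X^n}\|\mathbb P_y-\Lambda\|_{\mathcal F}+1/n$.

There are only countably many possible values of $\Lambda$, and an output is fixed in advance for each. The last step is thus measurable post-processing. Letting the inputs of Algorithm 2 vary slowly with $n$ gives the main result.

**Theorem 3.** *Let $\mathcal F_1,\mathcal F_2,\dots$ be $\mu$-Donsker classes, and let $\epsilon>0$. There is an $\epsilon$-DP synthesizer such that, for every $j$ and every $M<\infty$,*
$$\lim_{n\to\infty}\ \sup_{P\in\mathcal P_M}\sqrt n\,E\|\mathbb P_Y-\mathbb P_X\|_{\mathcal F_j}=0.$$
*Moreover, its $n$th kernel can be taken to be $\epsilon_n$-DP for a sequence $\epsilon_n\to0$.*

**Corollary 1.** *In Theorem 3, let $\mathcal F=\mathcal F_j$ and let $P$ have a bounded density. Then $\sqrt n(\mathbb P_X-P)$ and $\sqrt n(\mathbb P_Y-P)$ converge jointly to $(\mathbb G^P,\mathbb G^P)$ in $\ell^\infty(\mathcal F)^2$.*

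*Suppose also that $\|\mu\|_{\mathcal F}<\infty$. Let $\phi$ map a subset of $\ell^\infty(\mathcal F)$, containing $P$ and all empirical measures, into a normed space. If $\phi$ is Hadamard differentiable at $P$, tangentially to a subspace carrying $\mathbb G^P$, then*
$$\phi(\mathbb P_Y)=\phi(\mathbb P_X)+o_p(n^{-1/2}).$$

The synthesizer does not depend on $\phi$, so one release serves all such statistics.

## 5. Investigating Unbounded Densities

Theorem 1 leaves open the possibility of weaker assumptions for smaller classes. We consider two conditions.

- **(R1)** The class $\mathcal F$ is uniformly bounded. There are $A,V\ge1$ such that, for every probability measure $Q$ and every $\delta\in(0,1]$, the class has a $\delta$-net in $L^2(Q)$ consisting of at most $(A/\delta)^V$ of its elements.
- **(R2)** The distribution $P$ has a density $p$ with $E_P(\log^+p)^{9V}<\infty$.

Condition (R1) holds for every uniformly bounded VC-subgraph class, and it makes $\mathcal F$ Donsker under every distribution (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.5.2). Condition (R2) holds, for example, if $\int p^{1+\gamma}d\mu<\infty$ for some $\gamma>0$.

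**Theorem 4.** *Assume (R1), and let $\epsilon>0$. There is an $\epsilon$-DP synthesizer that is efficient for $\mathcal F$ at every $P$ satisfying (R2).*

The proof replaces the least squares score of Algorithm 1 by a logarithmic score, whose sensitivity is of order $\log M$ instead of $M$. This lets $M$ grow faster than any power of $n$. By part 1 of Theorem 1, the exponent $9V$ cannot in general be replaced by a number below one.

## 6. Examples

### 6.1 Estimating equations under misspecification

Let $\hat\theta_X$ and $\hat\theta_Y$ solve $\mathbb P_X\psi_\theta=0$ and $\mathbb P_Y\psi_\theta=0$. Suppose the synthesizer is efficient for the coordinates of $\{\psi_\theta\}$. Then $\mathbb P_X\psi_{\hat\theta_Y}=o_p(n^{-1/2})$, so $\hat\theta_Y$ is an approximate root of the confidential equation.

Under the usual conditions for Z-estimators (van der Vaart, 1998, Theorems 5.9 and 5.21), all such approximate roots have the same linear expansion. Hence $\hat\theta_Y=\hat\theta_X+o_p(n^{-1/2})$. This is the efficiency property of Awan and Cai (2020), now without a correctly specified model.

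### 6.2 Checking a beta model

Awan and Cai (2020) construct private synthetic data for a beta distribution with both parameters at least one. Let $\mu$ be uniform on $(0,1)$, and let $\mathcal F$ consist of $\log x$, $\log(1-x)$ and the indicators of intervals. For any bounded density, beta or not, Theorem 3 preserves both the beta maximum likelihood estimator and the empirical distribution function up to $o_p(n^{-1/2})$. The scaled Kolmogorov–Smirnov statistic with estimated parameters therefore changes by $o_p(1)$. A user can test the beta model on the synthetic data.

### 6.3 Analyses that are not declared in advance

Call a family $\{f_\theta\}$, with $\theta$ in a Euclidean space, *definable* if the graph of $(\theta,x)\mapsto f_\theta(x)$ is described by a finite formula built from real constants, $+$, $\times$, $\exp$, $=$, $<$, logical connectives and quantifiers over the reals.

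**Corollary 2.** *Let $\mathcal X=\mathbb R^d\times\mathbb Z^{d'}$ and $\epsilon>0$. There is one $\epsilon$-DP synthesizer that is efficient for every definable family with a polynomial envelope, at every $P$ whose density with respect to the product of Lebesgue and counting measure is bounded by a multiple of $\exp(-|x|^{1/2})$.*

The corollary covers halfspaces, balls and rectangles. With parameters in bounded sets, it also covers the scores of linear, logistic and quantile regression, the $k$-means criterion, and ReLU or sigmoid networks of any fixed architecture. The entries of the sandwich variance estimators for linear and logistic regression are averages over such families too. Under the usual conditions, the ordinary Wald intervals computed from $Y$ therefore have the same asymptotic coverage and width as those computed from $X$.

## 7. Discussion

For data with a bounded density relative to a public measure, pure differential privacy has no first-order cost on any Donsker class of that measure. A dataset of the original size is enough, and users need no combining rules. Theorem 1 shows that the assumption on the density cannot be relaxed to an integrability condition.

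Three limitations remain. First, Theorem 3 gives no rate for the remainder. Second, efficiency concerns the empirical process on the chosen classes. We do not claim that $Y$ is close to an i.i.d. sample in total variation. Third, sampling the word and searching for $Y$ may be expensive. The hardness theorem of Ullman and Vadhan (2020) suggests that some such cost is inherent in growing dimension, but practical versions may exist for particular classes.

It would also be useful to find the exact logarithmic moment needed in Theorem 4, and to learn how far approximate DP weakens the need for a reference measure.

---

# Supplementary Material

## S1. Background on Differential Privacy

**Definition 2** (Dwork et al., 2006). A Markov kernel $\mathcal M$ on $\mathcal X^n$ is *$\epsilon$-DP* if $\mathcal M(B\mid x)\le e^\epsilon\mathcal M(B\mid x')$ for all events $B$ and all $x,x'$ that differ in one record.

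We use the following standard facts (Dwork and Roth, 2014).

- *Group privacy.* If $x$ and $x'$ differ in $k$ records, the inequality holds with $e^{k\epsilon}$.
- *Composition and post-processing.* Privacy levels add under adaptive composition and are preserved by data-independent processing.
- *Laplace mechanism.* If changing one record moves a vector statistic by at most $\Delta$ in $\ell_1$, then adding independent Laplace noise of scale $\Delta/\epsilon$ to its coordinates is $\epsilon$-DP.
- *Exponential mechanism.* If changing one record moves each score $S_x(s)$ by at most $\Delta$, then drawing $s$ with probability proportional to $\nu(s)e^{\beta S_x(s)}$ is $2\beta\Delta$-DP.

## S2. Proofs and Technical Lemmas

**Proof of Theorem 1.** We treat both parts together. For $k\ge1$, let $N_k=\lceil\exp(k4^k)\rceil$. For part 1, put $\ell_k=1$, $a_k=4^{-k}$ and $b_k=1$. For part 2, take an integer $\ell_k\ge2^k\{1+\Psi(N_k)\}$, and put $a_k=1/\ell_k$ and $b_k=2^{-k}$. In both cases let $n_k=4^k\ell_k/a_k$, so that
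$$\sum_ka_k\le1,\qquad b_k\sqrt{a_k\ell_k}=2^{-k},\qquad a_kb_k\sqrt{n_k}=1.$$

*The distributions.* Choose disjoint intervals $R_k\subset[0,1]$ of length $a_k$. Cut $R_k$ into $\ell_k$ equal *blocks*, and cut each block into $N_k$ equal *cells*. A vector $v_k\in\{1,\dots,N_k\}^{\ell_k}$ marks one cell in each block. For $v=(v_k)$, let $P_v$ have density $N_k$ on the marked cells of $R_k$, zero on its other cells, and one outside $\bigcup_kR_k$. Each block of $R_k$ has mass $a_k/\ell_k$ under both $\mu$ and $P_v$.

In part 1, $E_{P_v}(\log^+p)^r=\sum_k4^{-k}(\log N_k)^r<\infty$ for $0<r<1$. In part 2, $\int\Psi(p)\,d\mu\le\Psi(1)+\sum_ka_k\Psi(N_k)<\infty$.

*The class.* Let $\mathcal F^{(k)}$ consist of the functions $b_k1_D$, where $D$ is a union of cells of $R_k$ with at most one cell from each block. In part 1 these are indicators of intervals. In part 2, define $\mathcal F=\bigcup_k\mathcal F^{(k)}$. For $Q=\mu$ or $Q=P_v$, and every $m$,
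$$E\|\mathbb G_m^Q\|_{\mathcal F^{(k)}}\le b_k\sum_{\text{blocks }B}\Big\{\sum_{\text{cells }D\subset B}E(\mathbb G_m^Q1_D)^2\Big\}^{1/2}\le b_k\sqrt{a_k\ell_k}=2^{-k}.$$
Each $\mathcal F^{(k)}$ is finite and contains zero. Thus (2.2) holds for a map $\pi$ that fixes the first few classes and sends the rest to zero, and $\mathcal F$ is $Q$-Donsker.

*Accuracy reveals the marks.* Draw the $v_k$ independently and uniformly. Fix $k$, take $n=n_k$, and drop the subscript from $\ell_k,a_k,N_k$. Let $\mathcal E_k$ be the event $\sqrt n\|\mathbb P_Y-\mathbb P_X\|_{\mathcal F}\le1/8$. On this event, $|\mathbb P_Y(D)-\mathbb P_X(D)|\le a/8$ for every set $D$ as above. Put
$$\Delta=\sum_{\text{blocks }B\subset R_k}|\mathbb P_X(B)-a/\ell|.$$
Then $E\Delta\le\sqrt{a\ell/n}=2^{-k}a$, so $\Pr(\Delta>a/4)\le2^{2-k}$.

In each block, guess the cell that contains the most points of $Y$, breaking ties by a fixed rule. Over the blocks in which this guess is wrong, let $D$ be the union of the marked cells and $D'$ the union of the guessed cells. We have $\mathbb P_Y(D)\le\mathbb P_Y(D')$ and, almost surely, $\mathbb P_X(D')=0$. Hence $\mathbb P_X(D)\le a/4$ on $\mathcal E_k$. If $z$ guesses are wrong, then also $\mathbb P_X(D)\ge za/\ell-\Delta$. On $\mathcal E_k\cap\{\Delta\le a/4\}$, at least half of the guesses are therefore right.

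*Privacy hides the marks.* Form $X^\circ$ by redrawing each record in $R_k$ uniformly from $R_k$. Then $X^\circ$ is independent of $v_k$. If the synthesizer is run on $X^\circ$, the probability that at least half of the guesses are right is at most $2^\ell N^{-\ell/2}$. When $\Delta\le a/4$, the datasets $X$ and $X^\circ$ differ in at most $2na=2\ell4^k$ records. Applying group privacy conditionally on $(v,X,X^\circ)$ gives
$$\Pr(\mathcal E_k)\le2^{2-k}+\left\{2\exp(2\epsilon4^k-k4^k/2)\right\}^\ell\longrightarrow0.$$
By Fatou's lemma, $\liminf_k\Pr(\mathcal E_k\mid v)=0$ for almost every $v$. Any such $P_v$ satisfies (3.1). ∎

The next lemma is used for both Theorem 2 and Theorem 4. Note that the weights of all words sum to at most $\sum_{T\ge0}2^{-T}=2$, so the draw of $\hat s$ is well defined for any bounded score.

**Lemma 1.** *Let $S_x(s)$ be bounded in $(x,s)$, and Borel and symmetric in $x$. Draw $\hat s$ with probability proportional to $\nu(s)e^{\beta S_X(s)}$, and suppose this mechanism is $1$-DP. Let $X\sim P^n$, where $P$ has density $p$.*

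1. *For every word $s$ there is a probability density $\bar p_s$, with $p/e\le\bar p_s\le ep$, such that $E(\mathbb P_Xh\mid\hat s=s)=\int h\bar p_s\,d\mu$ for all $h\in L^1(P)$.*
2. *If $\Gamma(s,u)=E\{S_X(su)-S_X(s)\mid\hat s=s\}$, then $E\sum_u\nu(u)\exp\{\beta\Gamma(\hat s,u)\}\le1$.*

**Proof.** Write $\mathcal M(s\mid x)$ for the probability of drawing $s$. Let $\rho_s(z)$ be the expectation of $\mathcal M(s\mid z,X_2,\dots,X_n)$, divided by $\Pr(\hat s=s)$. Privacy gives $1/e\le\rho_s\le e$. By Bayes' formula and symmetry, each $X_i$ has conditional density $\bar p_s=\rho_sp$ given $\hat s=s$. This proves part 1.

For every $x$, $s$ and $u$,
$$\mathcal M(s\mid x)\,\nu(u)\,e^{\beta\{S_x(su)-S_x(s)\}}=\mathcal M(su\mid x).$$
The map $(s,u)\mapsto su$ is injective, so the right side sums to at most one over $s$ and $u$. Integrate over $x$, and apply Jensen's inequality conditionally on $\hat s$, to obtain part 2. ∎

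**Lemma 2.** *Algorithm 1 is $\epsilon$-DP. Let $\kappa=n\beta=n\epsilon/(12M)$. For every $P\in\mathcal P_M$ and every move $u$,*
$$E\exp\{\kappa\langle p-q,u\rangle\}\le\nu(u)^{-1/2}\exp(\kappa\|u\|^2).$$

**Proof.** Changing one record moves $S_x(s)$ by at most $6M$, and $2\beta\cdot6M=\epsilon$. This proves privacy, so Lemma 1 applies. Write $\bar p=\bar p_{\hat s}$. We bound $\bar p-q$ and $p-\bar p$ separately.

For any words $s$ and $s'$, part 1 of Lemma 1 gives
$$E\{S_X(s')\mid\hat s=s\}=n\|\bar p_s\|^2-n\|q_{s'}-\bar p_s\|^2.$$
Since $0\le\bar p_s\le3M$, clipping a function to $[0,3M]$ cannot increase its distance from $\bar p_s$. Hence
$$\Gamma(s,u)\ge n\|q_s-\bar p_s\|^2-n\|q_s+u-\bar p_s\|^2=2n\langle\bar p_s-q_s,u\rangle-n\|u\|^2.$$
Part 2 of Lemma 1 now yields
$$E\exp\{2\kappa\langle\bar p-q,u\rangle\}\le\nu(u)^{-1}\exp(\kappa\|u\|^2).\tag{S2.1}$$

Next let $h\in L^2(\mu)$, and put $h_1=h1\{|h|\le1\}$ and $h_2=h-h_1$. Since $|\bar p-p|\le2M$ and $|h_2|\le h_2^2$, we have $|\langle\bar p-p,h_2\rangle|\le2M\|h_2\|^2$. By the conditional Jensen inequality and the bound $e^t\le1+t+t^2$ for $|t|\le1$,
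$$Ee^{n\langle\bar p-p,h_1\rangle}\le Ee^{n(\mathbb P_X-P)h_1}\le e^{nPh_1^2}\le e^{nM\|h_1\|^2}.$$
Together these give $E\exp\{n\langle\bar p-p,h\rangle\}\le\exp(2nM\|h\|^2)$. Taking $h=-2\beta u$ and using $8M\beta\le1$, we get
$$E\exp\{2\kappa\langle p-\bar p,u\rangle\}\le\exp(\kappa\|u\|^2).\tag{S2.2}$$
The lemma follows from (S2.1), (S2.2) and the Cauchy–Schwarz inequality. ∎

**Proof of Theorem 2.** Let $d$ denote distance in $L^2(\mu)$. The majorizing measure theorem (Talagrand, 2014, Theorem 2.4.1) provides sets $T_j\subset\mathcal G\cup\{0\}$, with $|T_0|=1$ and $|T_j|\le2^{2^j}$, such that
$$\sup_{g\in\mathcal G}\sum_{j\ge0}2^{j/2}d(g,T_j)\le Cw(\mathcal G).\tag{S2.3}$$
Since $\|g\|\le2w(\mathcal G)$ on $\mathcal G$, we may take $T_0=\{0\}$.

For $j\ge1$, let $D_j$ be the set of differences $v=t-t'$ with $t\in T_j$, $t'\in T_{j-1}$ and $\|v\|>0$. Then $|D_j|\le2^{2^{j+1}}$. The moves of level $j$, and their common weight, are
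$$u=\pm\Big(\frac{2^j}\kappa\Big)^{1/2}\frac v{\|v\|}\quad(v\in D_j),\qquad\nu_j=2^{-j-2}\,2^{-2^{j+1}}.$$
The weights sum to at most $1/2$. There are at most $1/\nu_j$ moves of level $j$, and each satisfies $\kappa\|u\|^2=2^j$. Define
$$Z=\sup_{j\ge1}\max_{v\in D_j}\frac{\sqrt\kappa\,|\langle p-q,v\rangle|}{2^{j/2}\|v\|}.$$
If $Z>t$, then for some $j$ a move of level $j$ has $\kappa\langle p-q,u\rangle>t2^j$. Also $\nu_j^{-3/2}\le2^{6\cdot2^j}\le e^{5\cdot2^j}$. Lemma 2 and Markov's inequality therefore give, for $t\ge7$,
$$\Pr(Z>t)\le\sum_{j\ge1}\nu_j^{-3/2}e^{(1-t)2^j}\le\sum_{j\ge1}e^{(6-t)2^j}\le e^{6-t}.$$
Thus $EZ\le8$.

For $g\in\mathcal G$, let $g_j$ be a nearest point of $T_j$. Then $g_0=0$, and $g_j\to g$ in $L^2(\mu)$ by (S2.3). Since $p-q\in L^2(\mu)$,
$$|\langle p-q,g\rangle|\le\sum_{j\ge1}|\langle p-q,g_j-g_{j-1}\rangle|\le\frac Z{\sqrt\kappa}\sum_{j\ge1}2^{j/2}\{d(g,T_j)+d(g,T_{j-1})\}\le\frac{CZw(\mathcal G)}{\sqrt\kappa}.$$
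Taking the supremum over $g$ and then the expectation completes the proof. ∎

**Lemma 3.** *Let $M\ge2$ be an integer, and suppose $\mu g=0$ for all $g\in\mathcal G$. For every $P\in\mathcal P_M$,*
$$E\|\mathbb G_n^P\|_{\mathcal G}\le8\sqrt{2M}\,E\|\mathbb G^\mu_{2Mn}\|_{\mathcal G}.$$

**Proof.** Let $R_m(Q)=E\sup_g|\sum_{i\le m}\sigma_ig(Z_i)|$, where $Z\sim Q^m$ and the $\sigma_i$ are independent random signs. By Jensen's inequality, deleting terms from such a sum cannot increase its expected supremum. Put $m=2Mn$. The symmetrization inequalities (van der Vaart and Wellner, 1996, Lemma 2.3.6) give
$$\sqrt n\,E\|\mathbb G_n^P\|_{\mathcal G}\le2R_n(P),\qquad R_m(\mu)\le2\sqrt m\,E\|\mathbb G_m^\mu\|_{\mathcal G}.$$

Write $\mu=M^{-1}P+(1-M^{-1})P'$, where $P'$ is a probability measure. In a sample of size $m$ from this mixture, the number of draws from $P$ has mean $2n$ and variance at most $2n$. By Cantelli's inequality, it is at least $n$ with probability at least $1/2$. Conditioning on the mixture labels and keeping only $n$ of these draws gives $R_m(\mu)\ge R_n(P)/2$. The three inequalities together prove the lemma. ∎

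**Proof of Theorem 3.** Subtracting a constant from $f$ does not change $(\mathbb P_Y-\mathbb P_X)f$, so we center all functions under $\mu$. We may also assume $\epsilon\le1$. We first analyze Algorithm 2 for fixed $\mathcal F$, $\epsilon$, $\eta$ and $M$.

Step 2 is $\epsilon/2$-DP. The vector in Step 3 has $\ell_1$-sensitivity at most $2Kb/n$, so that step is also $\epsilon/2$-DP. Hence $Y$ is $\epsilon$-DP.

For $P\in\mathcal P_M$, write
$$\Lambda f-\mathbb P_Xf=\{a(\pi f)-\mathbb P_X\pi f\}+\langle q-p,f-\pi f\rangle-(\mathbb P_X-P)(f-\pi f).\tag{S2.4}$$
We bound the expected supremum of each term, uniformly over $\mathcal P_M$.

For the first term, sum the noise and truncation errors over the range of $\pi$ and add the rounding error. This gives the bound
$$\frac{4K^2b}{n\epsilon}+\frac Mb\sum_h\mu(h^21\{|h|>b\})+\frac1n=\frac{4\eta+o(1)}{\sqrt n},$$
because $b$ is a fixed multiple of $\sqrt n$ and each $h$ is in $L^2(\mu)$.

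For the second term, the multivariate central limit theorem, Fatou's lemma and (2.2) give $w(\mathcal G)\le\eta$. Theorem 2 then gives the bound $C\eta\sqrt{M/(n\epsilon)}$.

For the third term, Lemma 3 and (2.2) give the bound $\{8\sqrt{2M}\,\eta+o(1)\}/\sqrt n$.

The dataset $X$ is itself a candidate in the infimum that defines $Y$. Hence
$$\|\mathbb P_Y-\mathbb P_X\|_{\mathcal F}\le2\|\Lambda-\mathbb P_X\|_{\mathcal F}+1/n,\tag{S2.5}$$
and therefore
$$\limsup_{n\to\infty}\sup_{P\in\mathcal P_M}\sqrt n\,E\|\mathbb P_Y-\mathbb P_X\|_{\mathcal F}\le C\eta\sqrt{M/\epsilon}.\tag{S2.6}$$

Now fix $k\ge1$. The union $\mathcal F_1\cup\dots\cup\mathcal F_k$ is $\mu$-Donsker, as one sees by applying (2.2) to each class. Run Algorithm 2 on this union with $M=k+1$, privacy level $\epsilon/k$, and $\eta$ so small that the right side of (S2.6) is less than $1/k$. Choose $n_k$, strictly increasing in $k$, such that the supremum in (S2.6) is at most $1/k$ for all $n\ge n_k$.

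Use the $k$th mechanism for $n_k\le n<n_{k+1}$, and a constant output for $n<n_1$. The privacy levels are at most $\epsilon$ and tend to zero. Every fixed $j$ and $M$ is covered for all large $k$, which proves the theorem. ∎

**Proof of Corollary 1.** Apply Lemma 3 to the centered remainder classes in (2.2). It shows that $\mathcal F$ is $P$-Donsker. Joint convergence then follows from Theorem 3 and Slutsky's lemma. Apply the functional delta method (van der Vaart, 1998, Theorem 20.8) to $(Q,Q')\mapsto\phi(Q')-\phi(Q)$. The limit is $\phi'_P(\mathbb G^P)-\phi'_P(\mathbb G^P)=0$. ∎

**Proof of Theorem 4.** After rescaling we may assume $|f|\le1/2$, and we may take $\epsilon\le1$. Put
$$\alpha=\frac1{6V},\quad\delta=n^{-\alpha},\quad\tau=n^{\alpha-1/2},\quad M=\exp(n^{\alpha/3}),\quad L=1+3M,\quad\beta=\frac\epsilon{4\log L}.$$
Since $\alpha\le1/6$, we have $\tau\le\delta^2$. Take $n$ large enough that $\tau\le1/2$, and use a constant output for smaller $n$. Let $B=\{p>M\}$ and $\zeta=P(B)$. By (R2) and dominated convergence,
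$$\zeta\le n^{-1/2}E_P\{(\log^+p)^{9V}1_B\}=o(n^{-1/2}).$$

*The mechanism.* Let $\mathcal H=\{f-g:f,g\in\mathcal F\}$ and $\mathcal K=\mathcal H\cup\{h^2:h\in\mathcal H\}\cup\{1\}$. All these functions are bounded by one. By (R1), there is a $1/(nL)$-net $\mathcal K_0\subset\mathcal K$ in $L^1(\mu)$ with $\log|\mathcal K_0|=O(n^{\alpha/3})$. Use the moves $u=\pm\tau h$ for $h\in\mathcal K_0$, each with weight $1/(4|\mathcal K_0|)$. Define
$$q_\emptyset=2,\qquad q_{su}=\min[L,\max\{1,q_s(1+u)\}],$$
$$S_x(s)=\sum_{i=1}^n\log q_s(x_i)+n\int(\log q_s-q_s)\,d\mu.$$
Draw $\hat s$ as in Lemma 1 and put $q=q_{\hat s}$. The score has sensitivity at most $\log L$, so this draw is $\epsilon/2$-DP.

Next take a $\delta$-net of $\mathcal F$ in $L^2(Q)$, where $Q$ is the probability measure proportional to $q\,d\mu$. The net is fixed in advance for each word, and it has $J\le(A/\delta)^V=O(n^{1/6})$ elements. Let $\pi$ map each $f$ to the first net element within distance $\delta$.

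For each net element $g$, release $\mathbb P_Xg$ plus Laplace noise of scale $2J/(n\epsilon)$, rounded to the nearest multiple of $1/n$, and call the result $a(g)$. Set
$$\Lambda f=a(\pi f)+\langle q-1,f-\pi f\rangle,$$
and choose $Y$ as in Algorithm 2. By composition, $Y$ is $\epsilon$-DP.

*Accuracy of $q$.* Let $\bar p=\bar p_{\hat s}$ be given by Lemma 1, and put $r=1+\bar p$. Then $\int r\,d\mu=2$, we have $1\le r\le L$ off $B$, and $\int_Br\,d\mu\le4\zeta$. Conditionally on $\hat s$, the expected score of a word $s'$ is $n\int(r\log q_{s'}-q_{s'})\,d\mu$.

The function $t\mapsto r\log t-t$ increases up to $t=r$ and decreases afterwards. Off $B$, clipping $q(1+u)$ to $[1,L]$ therefore cannot decrease it. On $B$, only clipping at $L$ can decrease it, and by at most $r\log(1+\tau)\le r\tau$. Since $\log(1+u)\ge u-u^2$ for $|u|\le1/2$,
$$\Gamma(\hat s,u)/n\ge\int(r-q)u\,d\mu-\int ru^2\,d\mu-4\tau\zeta.$$

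By part 2 of Lemma 1 and Markov's inequality, there is an event $\mathcal E$ of probability at least $1-1/n$ on which $\beta\Gamma(\hat s,u)\le\log(4n|\mathcal K_0|)$ for all moves $u$. Moreover,
$$\frac{\log(4n|\mathcal K_0|)}{n\beta\tau}=O(n^{-1/2-\alpha/3}).$$
Thus, on $\mathcal E$ and uniformly over $h\in\mathcal K_0$,
$$\Big|\int(r-q)h\,d\mu\Big|\le\tau\int rh^2\,d\mu+o(n^{-1/2}),\tag{S2.7}$$
with a nonrandom remainder. If $h\in\mathcal K$ and $h_0$ is its approximant in $\mathcal K_0$, then $\int(r+q)|h-h_0|\,d\mu\le2/n+8\zeta$ and $|h^2-h_0^2|\le2|h-h_0|$. Hence (S2.7) holds uniformly over all of $\mathcal K$.

In particular, for large $n$ the left side of (S2.7) is at most $3\tau$ throughout $\mathcal K$, and $\int q\,d\mu\le3$. For $h=f-\pi f$, apply this bound to $h^2\in\mathcal K$ to get
$$\int rh^2\,d\mu\le\int qh^2\,d\mu+3\tau\le6\delta^2.$$
Now substitute this into (S2.7), and note that $\tau\delta^2=n^{-1/2-\alpha}$ and $p\le3r$. On $\mathcal E$, uniformly over $h=f-\pi f$, we obtain
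$$\int(r-q)h\,d\mu=o(n^{-1/2}),\qquad Ph^2\le18\delta^2.\tag{S2.8}$$

*Accuracy of $Y$.* With $h=f-\pi f$,
$$\Lambda f-\mathbb P_Xf=\{a(\pi f)-\mathbb P_X\pi f\}+\int(q-r)h\,d\mu+\int(\bar p-p)h\,d\mu-(\mathbb P_X-P)h.$$
The expected supremum of the first term is $O(EJ^2/n)=O(n^{-2/3})$. The second term is controlled by (S2.8).

On $\mathcal E$, every such $h$ lies in the nonrandom class $\mathcal H_n=\{h\in\mathcal H:Ph^2\le18\delta^2\}$. Since $\mathcal F$ is $P$-Donsker and $\delta\to0$, (2.1) gives $E\|\mathbb P_X-P\|_{\mathcal H_n}=o(n^{-1/2})$. This controls the fourth term. It also controls the third, by Jensen's inequality, because $\int(\bar p-p)h\,d\mu=E\{(\mathbb P_X-P)h\mid\hat s\}$ for each $h\in\mathcal H_n$.

Hence $\|\Lambda-\mathbb P_X\|_{\mathcal F}=o_p(n^{-1/2})$, and (S2.5) completes the proof. ∎

**Proof of Corollary 2.** Let $\mu$ have density proportional to $\exp(-|x|^{1/2})$. It has moments of all orders. Real constants in a formula can be treated as extra coordinates of $\theta$, so it suffices to consider the countably many formulas without such constants.

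For each of these formulas and each integer $k\ge1$, keep the values of $\theta$ for which the formula defines a function on $\mathbb R^{d+d'}$, with the value zero assigned wherever it specifies no unique value. Clip this function to the interval with endpoints $\pm k(1+|x|)^k$. The resulting family is again definable.

The real exponential field is o-minimal (Wilkie, 1996). Its definable sets are therefore Borel, and its definable families of sets are VC classes (Laskowski, 1992). Each of our countably many families is thus a VC-subgraph class with an envelope in $L^2(\mu)$, and so is $\mu$-Donsker (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.5.2).

On $\mathcal X$, every definable family with a polynomial envelope is contained in one of these families. Every $P$ in the statement has a bounded density with respect to $\mu$. Theorem 3 now applies. ∎
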